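\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\hPhi}{\hat{\boldsymbol{\Phi}}}
\newcommand{\tPhi}{\tilde{\boldsymbol{\Phi}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cum}{\operatorname{cum}}

\begin{document}

\title{Hanson-Wright Inequalities and Optimal Spectrum Estimation under a Spectral Gap}
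\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-sample analysis of spectrum estimators requires tail bounds for quadratic forms of dependent data. This paper proves the Hanson-Wright inequality for measurements of any Markov chain with an $L_2$ spectral gap, with optimal dependence on the gap and no logarithmic loss. The inequality is a special case of a comparison theorem: polynomials of any degree in the data, measured in any norm, fluctuate no more than the corresponding polynomials in Gaussian white noise. The comparison holds for every process whose additive statistics have bounded variance under small exponential tilts. For spectrum estimation, we obtain dimension-free error bounds for all quadratic estimators, frequency-dependent bounds with the exact Gaussian leading constant, and the minimax rates over chains with a given gap.
\end{abstract}

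\section{Introduction}

The classical estimators of a power spectral density are quadratic forms in the observed time-series. So are the standard estimators of the asymptotic variance in Markov chain Monte Carlo, which is the spectrum at frequency zero. A guarantee for a fixed sample size is therefore a tail bound for a quadratic form of dependent variables.

Lamperski \cite{lamperski} gave such bounds for the Blackman-Tukey, Bartlett, and Welch estimators by reducing them to the Hanson-Wright inequality for independent variables \cite{rv}. The reduction needs the data to be Gaussian or linearly filtered independent noise. That paper asks for weaker distributional assumptions and for frequency-dependent bounds, and it observes that the much tighter asymptotic error bars rest on an unquantified approximation. Nonlinear processes have been studied under functional dependence conditions \cite{fiecas,zhangwu}, $L$-mixing \cite{zheng}, and uniform ergodicity \cite{mns}. These works do not recover the Hanson-Wright tail for general quadratic forms.

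For nonlinear Markov models, the standard quantitative assumption is a spectral gap. Under it, \emph{linear} statistics concentrate as they do for independent data, with the variance inflated by the inverse gap \cite{gillman,paulin,fan,rao}. Results for quadratic statistics have required more. Adamczak \cite{adamczak} derived the Hanson-Wright inequality from concentration of convex Lipschitz functions, which Samson \cite{samson} proved for uniformly ergodic chains. The U-statistic bounds of \cite{duchemin} also assume uniform ergodicity. For higher degrees, Lata{\l}a's Gaussian bounds \cite{latala} have been extended to independent sub-Gaussian variables and measures satisfying Sobolev-type inequalities \cite{aw}, and to weakly dependent Ising models \cite{akps}. A spectral gap alone implies neither convex concentration nor concentration of general U-statistics, as Example~\ref{ex:convex} shows.

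We prove that it is nevertheless enough for polynomials. In the simplest case, let $\bx[k]$ be a stationary chain with absolute spectral gap $\gamma$, and let $\by$ have zero-mean entries $f_k(\bx[k])\in[-1,1]$. Then for every matrix $A$,
\begin{equation}\label{eq:headline}
\bbP\left(\left|\by^\top A\by-\E[\by^\top A\by]\right|>\epsilon\right)\le
2\exp\left(-c\min\left\{\frac{\gamma^2\epsilon^2}{\|A\|_F^2},\frac{\gamma\epsilon}{\|A\|_2}\right\}\right),
\end{equation}
where $c>0$ is universal. To our knowledge, no such inequality was known under a spectral gap alone. The general result covers all degrees, all norms, noisy vector measurements, and many processes that are not Markov. We use it to answer the questions from \cite{lamperski} for this class of data and to determine the minimax rates.

The proof passes each sample through a noisy channel. The channel matches the first few moments of additive Gaussian noise, but its output density stays uniformly within a small factor of the standard Gaussian density. The second property makes the joint output strongly log-concave. The first lets us write each polynomial of the data as a conditional expectation of a polynomial of the output.

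Several ingredients come from earlier work. Gaussian noise is used to create log-concavity in \cite{bardet,bb}. That approach needs covariance bounds under arbitrarily large tilts, the condition studied in \cite{es}, whereas a spectral gap gives control only of small tilts. Unbiased channels with bounded likelihood ratios appear in local privacy \cite{duchi}. Once the output is log-concave, we use Caffarelli's theorem \cite{caffarelli}, the Maurey-Pisier argument \cite{pisier}, and iteration over derivatives as in \cite{aw}.

Section~\ref{sec:setup} specifies the data and the estimators. Section~\ref{sec:gen} states the comparison theorem and the general error bounds. Section~\ref{sec:classical} treats classical estimators and minimax rates. Examples follow in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:conclusion}. The appendices contain the proofs.

\paragraph*{Notation}
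Boldface marks random quantities, and $j=\sqrt{-1}$. The Euclidean and induced norms are written $\|\cdot\|_2$, the Frobenius norm $\|\cdot\|_F$, and the supremum norm $\|\cdot\|_\infty$. The conjugate transpose of $M$ is $M^\star$. For a random element of a normed space, $\|\bz\|_{L_p}=(\E\|\bz\|^p)^{1/p}$. The $k$th derivative $F^{(k)}(y)$ is viewed as a $k$-linear map. The letters $C$ and $c$ stand for positive universal constants, and $C_d$ depends only on $d$. Their values may change between lines.

\section{Problem Setup}\label{sec:setup}

Let $\bx[k]$ be a stationary Markov chain on a standard Borel space, with transition operator $P$ and invariant law $\pi$. Let $\Pi$ be the orthogonal projection of $L_2(\pi)$ onto the constants. Unsubscripted norms of functions and operators refer to $L_2(\pi)$.

Call random vectors $\by_i$ \emph{$b$-measurements} of random elements $\bx_i$ if, given the whole sequence $(\bx_i)$, they are independent with laws $\nu_i(\bx_i,\cdot)$, where
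\begin{equation}\label{eq:meas}
\int e^{\|y\|_2^2/b^2}\,\nu_i(x,dy)\le e\qquad\text{for all $i$ and $x$.}
\end{equation}
This includes $\by_i=f_i(\bx_i)$ with $\|f_i(x)\|_2\le b$, and hidden Markov models with uniformly sub-Gaussian outputs. We use the following assumptions:
\begin{enumerate}[label=A\arabic*)]
\item\label{a:gap} There is an integer $\tau\ge1$ with $\|P^\tau-\Pi\|\le\frac12$.
\item\label{a:meas} The vectors $\by[k]\in\R^n$ are zero-mean $b$-measurements of $\bx[k]$, with a kernel $\nu$ that does not depend on $k$.
\end{enumerate}

Reversibility is not assumed. If $\|P-\Pi\|\le1-\gamma$, then \ref{a:gap} holds with $\tau=\lceil1/\gamma\rceil$. In general, the best $\tau$ is of the order of the inverse pseudo-spectral gap, which is at most a constant times the mixing time \cite{paulin}. The mixing time can be arbitrarily large, or infinite, while $\tau$ stays bounded. Since $P^k-\Pi=(P-\Pi)^k$ for $k\geq 1$, Assumption~\ref{a:gap} gives
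\begin{equation}\label{eq:decay}
\|P^k-\Pi\|\le2^{-\lfloor k/\tau\rfloor}.
\end{equation}
The left side is the maximal correlation between $\bx[0]$ and $\bx[k]$.

The autocovariance and the spectrum are
\[
R[k]=\E\left[\by[k]\by[0]^\top\right],\qquad \Phi(s)=\sum_{k=-\infty}^\infty e^{-j2\pi sk}R[k].
\]
With $\bY=\begin{bmatrix}\by[0]&\cdots&\by[N-1]\end{bmatrix}$, we study the estimators of \cite{lamperski}:
\begin{equation}\label{eq:est}
\hPhi(s)=\bY D(-s)AD(s)\bY^\top,\qquad D(s)=\operatorname{diag}\left(1,e^{j2\pi s},\ldots,e^{j2\pi(N-1)s}\right),
\end{equation}
where $A\in\R^{N\times N}$ is symmetric. We say that $A$ has \emph{bandwidth} $M$ if $A_{k,l}=0$ whenever $|k-l|\ge M$.

\section{General Results}\label{sec:gen}

We first isolate the property of the hidden process that the proofs use. Given random elements $\bx_1,\ldots,\bx_L$ and bounded real functions $h_i$, let $\E_h$ and $\Var_h$ refer to the law of $(\bx_i)$ reweighted by a density proportional to $\exp(\sum_ih_i(\bx_i))$. For $\kappa\ge1$, call the sequence \emph{$\kappa$-stable} if
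\begin{equation}\label{eq:stable}
\Var_h\left(\sum_{i=1}^Lf_i(\bx_i)\right)\le\kappa^2\sum_{i=1}^L\|f_i\|_\infty^2
\end{equation}
for all bounded measurable real $f_i$ and all measurable real $h_i$ with $\max_i\|h_i\|_\infty\le1/\kappa$.

Condition \eqref{eq:stable} involves only second moments of sums. The main theorem, proved in Appendix~\ref{app:comparison}, shows that it controls all moments of all polynomials.

\begin{theorem}\label{thm:comparison}
Let $\bx_1,\ldots,\bx_L$ be $\kappa$-stable, and let $\by\in\R^m$ be the vertical stack of $b$-measurements of them, of any dimensions. Let $\bar\by=\by-\E\by$, let $\mathcal V$ be a normed space, and let $\bg_1,\bg_2,\ldots$ be independent standard Gaussian vectors in $\R^m$.
\begin{enumerate}
\item\label{it:poly} For every polynomial $F:\R^m\to\mathcal V$ of degree at most $d$ and every $p\ge1$,
\[
\|F(\by)-\E F(\by)\|_{L_p}\le\sum_{k=1}^d(C_d\kappa b)^k\left\|\E\big[F^{(k)}(\by)\big](\bg_1,\ldots,\bg_k)\right\|_{L_p}.
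\]
\item\label{it:convex} For every symmetric bilinear map $B:\R^m\times\R^m\to\mathcal V$ and every convex $\Psi:\mathcal V\to[0,\infty)$,
\[
\E\Psi\big(B(\bar\by,\bar\by)-\E B(\bar\by,\bar\by)\big)\le\E\Psi\big(C\kappa^2b^2B(\bg_1,\bg_2)\big).
\]
\item\label{it:hw} For every $J\in\mathbb C^{m\times m}$ and every $p\ge1$,
\[
\left\|\bar\by^\top J\bar\by-\E[\bar\by^\top J\bar\by]\right\|_{L_p}\le C\kappa^2b^2\left(\sqrt p\,\|J\|_F+p\|J\|_2\right).
\]
\end{enumerate}
\end{theorem}

Appendix~\ref{app:markov} verifies stability for blocks of a Markov chain, which yields the next result.

\begin{theorem}\label{thm:markov}
Let \ref{a:gap} hold, and let $\by$ be the stack of any $b$-measurements of $\bx[0],\ldots,\bx[N-1]$. Then all conclusions of Theorem~\ref{thm:comparison} hold with $35\sqrt\tau$ in place of $\kappa$. In particular, for all $J$ and all $\epsilon>0$,
\begin{equation}\label{eq:hw}
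\bbP\left(\left|\bar\by^\top J\bar\by-\E[\bar\by^\top J\bar\by]\right|>\epsilon\right)\le
2\exp\left(-c\min\left\{\frac{\epsilon^2}{\tau^2b^4\|J\|_F^2},\frac{\epsilon}{\tau b^2\|J\|_2}\right\}\right).
\end{equation}
\end{theorem}

Inequality \eqref{eq:headline} is a special case. For spectrum estimators, the bound can be strengthened so that it controls the Frobenius norm of the whole error matrix at no cost. Set
\[
e_A(t)=\sqrt t\,\|A\|_F+t\|A\|_2 .
\]
The proof of the following theorem is in Appendix~\ref{app:spectrum}.

\begin{theorem}\label{thm:spectrum}
Let \ref{a:gap} and \ref{a:meas} hold, and let $\delta\in(0,1)$.
\begin{enumerate}
\item For each $s$, with probability at least $1-\delta$,
\[
\|\hPhi(s)-\E\hPhi(s)\|_F\le C\tau b^2\,e_A\big(\log(8/\delta)\big).
\]
\item If $A$ has bandwidth $M$, then with probability at least $1-\delta$,
\[
\sup_s\|\hPhi(s)-\E\hPhi(s)\|_F\le C\tau b^2\,e_A\big(\log(8M/\delta)\big).
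\]
The expectation of this supremum is at most $C\tau b^2e_A(\log(8M))$.
\end{enumerate}
\end{theorem}

Neither $n$ nor the size of the state space appears, except through $b$.

\begin{remark}
For real polynomials, the Gaussian moments in part~\ref{it:poly}) of Theorem~\ref{thm:comparison} are known up to constants depending on $d$ \cite{latala}. Thus chains with a spectral gap satisfy the polynomial inequality that \cite{aw} proves for independent sub-Gaussian variables, with scale $b\sqrt\tau$. This covers estimators of the bispectrum and of higher-order spectra.
\end{remark}

\begin{remark}
Theorem~\ref{thm:comparison} does not need a time ordering. For $\{-1,1\}$-valued variables, \eqref{eq:stable} holds if the covariance matrix has norm at most $\kappa^2$ under all external fields bounded by $1/\kappa$. This includes the semi-log-concave measures of \cite{es}, and hence Rayleigh measures and measures with log-concave generating polynomials. It also includes ferromagnetic Ising models in a uniform field $h>0$, on any graph and at any temperature. Indeed, when all fields are at least $h/2$, the covariances are nonnegative, and concavity of the magnetization \cite{ghs} bounds their row sums by $2/h$.
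\end{remark}

\begin{remark}
Subtracting the sample mean multiplies $D(-s)AD(s)$ on both sides by a fixed orthogonal projection. The proof of Theorem~\ref{thm:spectrum} then applies unchanged, so the mean may be unknown. If the chain starts from a law with density $\psi$ relative to $\pi$, the Cauchy-Schwarz inequality changes the failure probability from $\delta$ to at most $\|\psi\|\sqrt\delta$. Finally, replacing $J$ by $G^\top JG$ shows that \eqref{eq:hw} holds for linearly filtered data $G\by$, with $b\|G\|_2$ in place of $b$.
\end{remark}

\section{Error Bounds for Classical Estimators and Their Optimality}\label{sec:classical}

\subsection{Blackman-Tukey, Bartlett, and Welch Estimators}

Each of these estimators has the form \eqref{eq:est}, with bandwidth $M$ equal to the lag cutoff or the segment length. It is shown in \cite[Appendix C]{lamperski} that $\max\{\|A\|_2,\|A\|_F^2\}\le\xi$, where
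\begin{itemize}
\item $\xi=(2M-1)/N$ for Blackman-Tukey estimators whose lag window is bounded by $1$ in magnitude,
\item $\xi=M/N$ for Bartlett estimators,
\item $\xi=(1+2M/K)/S$ for Welch estimators with $S$ segments that start $K$ samples apart.
\end{itemize}
Let $\beta[k]$ be the sum of the $k$th diagonal of $A$, with $\beta[k]=0$ for $|k|\ge N$. The corollary below is proved in Appendix~\ref{app:spectrum}.

\begin{corollary}\label{cor:classical}
Let \ref{a:gap} and \ref{a:meas} hold, and set $t=\log(8M/\delta)$. For each of the three estimators, with probability at least $1-\delta$,
\[
\sup_s\|\hPhi(s)-\Phi(s)\|_F\le C\tau b^2\left(\sqrt{\xi t}+\xi t\right)+b^2\sum_{k=-\infty}^\infty|1-\beta[k]|\,2^{-\lfloor|k|/\tau\rfloor}.
\]
For Bartlett estimators, the last term is at most $C\tau^2b^2/M$.
\end{corollary}

\begin{remark}
The overlapped batch means estimator is a mean-centered Welch estimator at $s=0$ with $K=1$. For uniformly ergodic chains with any initial law and $b=1$, the main stochastic term in the $L_p$ bound of \cite{mns} is $p^2t_{\rm mix}^2\sqrt{M/N}$. For a stationary chain and $M\le N/2$, Theorem~\ref{thm:markov} bounds the entire stochastic error by $C\tau(\sqrt{pM/N}+pM/N)$.
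\end{remark}

\subsection{Frequency-Dependent Bounds}

Asymptotic error bars treat $\hPhi(s)$ as a Gaussian variable. The next theorem, proved in Appendix~\ref{app:sharp}, quantifies this approximation, including in the tails.

\begin{theorem}\label{thm:sharp}
Let \ref{a:gap} hold, and let $\by[k]=f(\bx[k])$ be scalar and zero-mean, with $|f|\le b$. Let $A$ have bandwidth $M\in[\tau,N]$ and satisfy $|A_{k,l}|\le1/N$. Fix $s$ with $\sigma(s)^2:=\Var(\hPhi(s))>0$, and define
\[
\bz=\frac{\hPhi(s)-\E\hPhi(s)}{\sigma(s)},\qquad v(s)=\frac{\sigma(s)}{\tau b^2\sqrt{M/N}},\qquad \Delta=c\,v(s)^3\sqrt{\frac NM},
\]
where $c$ is a sufficiently small universal constant. Let $\bg$ be a standard Gaussian variable.
\begin{enumerate}
\item If $0<t\le\Delta^2/8$, then $\bbP\left(|\bz|>\sqrt{2t}+4t/\Delta\right)\le2e^{-t}$.
\item $\sup_x|\bbP(\bz\le x)-\bbP(\bg\le x)|\le C/\Delta$.
\item If $\Delta\ge1$ and $0\le x\le\Delta^{1/3}$, then
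\[
\left|\frac{\bbP(\pm\bz\ge x)}{\bbP(\bg\ge x)}-1\right|\le C\,\frac{1+x^3}{\Delta}.
\]
\end{enumerate}
\end{theorem}

The bound on the entries holds for the Blackman-Tukey and Bartlett estimators above. For Welch estimators it can be arranged by rescaling $A$, which leaves $\bz$ unchanged.

\begin{remark}
For the usual windows, $\sigma(s)$ is asymptotic to a known constant times $\Phi(s)\sqrt{M/N}$ when $\Phi(s)>0$, $M\to\infty$, and $M/N\to0$ \cite{brillinger}. The leading term $\sigma(s)\sqrt{2t}$ therefore has the frequency dependence and the constant of the asymptotic theory. The correction $1/\Delta$ is then of order $\sqrt{M/N}$, as it is for a chi-squared variable with $N/M$ degrees of freedom. The proof bounds cumulants, an approach to spectrum estimates that goes back to Bentkus and Rudzkis. See \cite{ss}.
\end{remark}

\subsection{Minimax Rates}

The last theorem identifies the best accuracy attainable under our assumptions. It is proved in Appendix~\ref{app:minimax}. The infima range over all estimators based on $\by[0],\ldots,\by[N-1]$, and $\asymp$ hides only universal constants.

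\begin{theorem}\label{thm:minimax}
Fix $n$, $\tau$, and $b$, and let $\mathcal P$ be the class of processes satisfying \ref{a:gap} and \ref{a:meas}. If $L=\lfloor N/\tau\rfloor$ exceeds a universal constant, then
\begin{align*}
\inf_{\tPhi}\sup_{\mathcal P}\ \E\|\tPhi(0)-\Phi(0)\|_F&\asymp\tau b^2\sqrt{\frac{\log L}{L}},\\
\inf_{\tPhi}\sup_{\mathcal P}\ \E\sup_s\|\tPhi(s)-\Phi(s)\|_F&\asymp\tau b^2\sqrt{\frac{\log L\,\log\log L}{L}}.
\end{align*}
Both rates are attained by a lag-window estimator applied to blocks of $\tau$ samples.
\end{theorem}

The lower bounds use only scalar measurements with values $\pm b$. The first rate is thus also the minimax rate for estimating the asymptotic variance of a bounded function of a Markov chain from the observed function values.

\section{Examples}\label{sec:examples}

The first example shows that the dependence on $\tau$ is optimal. The second shows why the earlier approaches do not apply.

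\begin{example}
Let $\by[k]\in\{-1,1\}$ be redrawn uniformly with probability $1/\tau$ at each step, and otherwise stay fixed. Then \ref{a:gap} holds, $R[k]=(1-1/\tau)^{|k|}$, and $\Phi(0)=2\tau-1$. The Bartlett estimator with $S$ segments has $\|A\|_2=\|A\|_F^2=1/S$. As $M\to\infty$, the central limit theorem shows that $\hPhi(0)$ converges in law to $(2\tau-1)\chi_S^2/S$. For $t\ge C$, this limit exceeds its mean by $c\tau(\sqrt{t/S}+t/S)$ with probability at least $e^{-t}$. So both terms in \eqref{eq:hw} are sharp up to universal constants.
\end{example}

\begin{example}\label{ex:convex}
Let $N=2K+1$. Take a non-bipartite $6$-regular Ramanujan graph with girth greater than $4N$ \cite{lps}, and let $\bx[k]$ be the non-backtracking walk on its directed edges. On the complement of the constants, $P$ is unitarily similar to a direct sum of triangular blocks of size at most $2$, with eigenvalues of modulus at most $5^{-1/2}$ \cite[Proposition 3.1]{lp}. As $\|P\|\le1$, it follows that $\|P^k-\Pi\|\le5^{-k/2}+k5^{-(k-1)/2}$. Hence $\tau=4$ works for every $N$.

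Let $\by[k]=e_{\bx[k]}$ be the coordinate vector of the current edge, so that Theorem~\ref{thm:markov} applies with $b=1$. Fix a set $H$ containing half of the directed edges, and define
\[
G(y)=\max_{x}\frac1{\sqrt N}\sum_{k=0}^{N-1}e_{x[k]}^\top y[k],
\]
where $x$ ranges over non-backtracking walks with $x[K]\in H$. This function is convex and $1$-Lipschitz. By the girth condition, two walks that agree at two times agree at all times in between. So $G(\by)=\sqrt N$ if $\bx[K]\in H$, and $G(\by)\le\sqrt N/2$ otherwise. Thus $\Var(G(\by))\ge N/16$, and convex concentration fails.

Similarly, each pair $(\bx[k],\bx[l])$ with $k<K<l$ determines $\bx[K]$. A sum of functions of these pairs, each bounded by $1$, can therefore equal $\pm K^2$ with equal probability. The polynomial structure in Theorem~\ref{thm:markov} is essential.
\end{example}

\section{Conclusion}\label{sec:conclusion}

A variance bound that survives small tilts forces Gaussian-type concentration of all polynomials. Markov chains with a spectral gap have this property, so the finite-sample theory of spectrum estimation extends to them with optimal rates.

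Some questions remain. We have not computed the universal constants. The lower bounds in Theorem~\ref{thm:minimax} use non-reversible chains, and faster rates may be possible for reversible ones. Theorem~\ref{thm:sharp} is stated for bounded scalar data and uses the true variance, and a studentized version would be useful in practice.

\appendices

\section{Proof of Theorem~\ref{thm:comparison}}\label{app:comparison}

We construct the channel, show that its output is strongly log-concave, and then compare the output with a Gaussian vector. Throughout, $\varphi$ is the standard Gaussian density and $\bg$ is a standard Gaussian vector, in the dimension given by the context.

\subsection{A Moment-Matching Channel}

\begin{lemma}\label{lem:channel}
For each $d$ there is $K_d\ge1$ with the following property. In every dimension there is a measurable function $\ell(z,y)\ge0$, smooth in $z$, such that for every $y$:
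\begin{enumerate}
\item $\varphi(z)\ell(z,y)$ is a probability density whose moments of degree at most $d$ equal those of $y+\bg$.
\item For all $z$, the quantities $|\ell(z,y)-1|$, $\|\nabla_z\ell(z,y)\|_2$, and $\|\nabla_z^2\ell(z,y)\|_2$ are at most $K_d\|y\|_2e^{2\|y\|_2^2}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We start in dimension one, with $y=r\ge0$, and write the function as $\ell_r(t)$.

The functionals $\chi\mapsto\int t^k\chi(t)\varphi(t)dt$, for $k=0,\ldots,d$, are linearly independent on the smooth compactly supported functions. So there are such functions $\chi_0,\ldots,\chi_d$ for which $\int t^k\chi_i\varphi\,dt$ equals $1$ if $i=k$ and $0$ otherwise. Set
\[
\ell_r(t)=1+\sum_{k=1}^d\left(\E(r+\bg)^k-\E\bg^k\right)\chi_k(t).
\]
This function has the required moments. For $r\le1$, the sum and its first two derivatives are bounded by $C_dr$. Hence there is $r_0\in(0,1]$, depending only on $d$, such that $\ell_r\ge0$ and both claims hold for $r\le r_0$.

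For $r>r_0$ we use a different definition. Gauss-Hermite quadrature gives a finitely supported variable $\bu$ whose first $d$ moments are those of a centered Gaussian with variance $\frac12$. Take it independent of $\bg$, and let $\varphi\ell_r$ be the density of $r+\bu+\bg/\sqrt2$. The moments again match. Completing the square gives
\[
\ell_r(t)=\sqrt2\,\E\left[e^{(r+\bu)^2}e^{-(t-2r-2\bu)^2/2}\right].
\]
The function $e^{-t^2/2}$ and its first two derivatives are bounded by $1$, and $e^{(r+\bu)^2}\le C_de^{2r^2}$. Since $r>r_0$, the second claim follows.

In higher dimensions, put $\ell(z,0)=1$ and $\ell(z,y)=\ell_{\|y\|_2}(z^\top y/\|y\|_2)$ for $y\ne0$. Under the resulting density, the component of $z$ along $y$ has the one-dimensional law above. The orthogonal component is an independent standard Gaussian. Both claims therefore carry over with the same constant.
\end{IEEEproof}

\subsection{Log-Concavity of the Output}

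Set $\varepsilon=1/(4eK_d\kappa b)$. Given all of the $\bx_i$ and $\by_i$, draw $\bz_1,\ldots,\bz_L$ independently, with densities $\varphi(z_i)\ell(z_i,\varepsilon\by_i)$. Let $\bz\in\R^m$ be their stack.

\begin{lemma}\label{lem:logconcave}
The vector $\bz$ has a density $e^{-U}$ with $\nabla^2U\succeq\frac12I$.
\end{lemma}

\begin{IEEEproof}
Let $w_i(z_i,x)=\int\ell(z_i,\varepsilon y)\nu_i(x,dy)$. By conditional independence, $\bz$ has density $\varphi(z)e^{H(z)}$, where
\[
H(z)=\log\E\prod_{i=1}^Lw_i(z_i,\bx_i).
\]
Since $\varepsilon b\le\frac12$ and $t\le e^{t^2/2}$, condition \eqref{eq:meas} gives
\[
K_d\int\varepsilon\|y\|_2e^{2\varepsilon^2\|y\|_2^2}\nu_i(x,dy)\le K_d\varepsilon b\int e^{\|y\|_2^2/b^2}\nu_i(x,dy)\le\frac1{4\kappa}.
\]
By Lemma~\ref{lem:channel} and dominated convergence, $w_i$ is twice continuously differentiable in $z_i$, and $|w_i-1|$, $\|\nabla w_i\|_2$, and $\|\nabla^2w_i\|_2$ are at most $1/(4\kappa)$. In particular, $w_i\ge\frac34$. So $h_i=\log w_i$ satisfies, for all $z_i$ and $x$,
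\[
|h_i|\le\frac1{3\kappa},\qquad\|\nabla h_i\|_2\le\frac1{3\kappa},\qquad\nabla^2h_i\preceq\frac{\nabla^2w_i}{w_i}\preceq\frac1{3\kappa}I.
\]

Fix $z$. The functions $h_i(z_i,\cdot)$ are admissible tilts in \eqref{eq:stable}. For any direction $v=(v_1,\ldots,v_L)$, differentiating twice gives
\begin{align*}
v^\top\nabla^2H(z)v&=\Var_h\left(\sum_iv_i^\top\nabla h_i(z_i,\bx_i)\right)+\E_h\sum_iv_i^\top\nabla^2h_i(z_i,\bx_i)v_i\\
&\le\left(\frac19+\frac13\right)\|v\|_2^2 .
\end{align*}
Thus $\nabla^2U=I-\nabla^2H\succeq\frac12I$.
\end{IEEEproof}

\subsection{Comparison with a Gaussian Vector}

A polynomial takes values in a finite-dimensional subspace, so we may assume that $\mathcal V$ is finite-dimensional. The next lemma is the Maurey-Pisier argument \cite{pisier}, included for completeness.

\begin{lemma}\label{lem:pisier}
Let $a=\pi/\sqrt2$, and let $\bg_1$ be independent of $\bz$. For every polynomial $G:\R^m\to\mathcal V$ and every convex $\Psi\ge0$,
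\[
\E\Psi\big(G(\bz)-\E G(\bz)\big)\le\E\Psi\big(aG'(\bz)\bg_1\big).
\]
\end{lemma}

\begin{IEEEproof}
Caffarelli's theorem \cite{caffarelli} states that a density $e^{-U}$ with $\nabla^2U\succeq\lambda I$ is the image of the standard Gaussian law under a $\lambda^{-1/2}$-Lipschitz map. By Lemma~\ref{lem:logconcave}, $\bz$ has the law of $T(\bg)$ for a $\sqrt2$-Lipschitz map $T$.

Let $\tilde\bg$ be an independent copy of $\bg$, and put $\bg_\theta=\bg\sin\theta+\tilde\bg\cos\theta$. For each $\theta$, the pair $(\bg_\theta,\frac d{d\theta}\bg_\theta)$ has the law of $(\bg,\tilde\bg)$. The map $T$ is differentiable almost everywhere, so almost surely
\[
G(T(\bg))-G(T(\tilde\bg))=\int_0^{\pi/2}G'(T(\bg_\theta))\,T'(\bg_\theta)\,\tfrac{d}{d\theta}\bg_\theta\,d\theta.
\]
Jensen's inequality, first over $\tilde\bg$ and then over $\theta$, gives
\[
\E\Psi\big(G(\bz)-\E G(\bz)\big)\le\E\Psi\left(\tfrac\pi2G'(T(\bg))T'(\bg)\tilde\bg\right).
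\]
Given $\bg$, the vector $T'(\bg)\tilde\bg$ is a centered Gaussian with covariance at most $2I$. Add to it a conditionally independent centered Gaussian that raises the covariance to $2I$. By Jensen's inequality, this cannot decrease the right side. The sum is independent of $\bg$ and has the law of $\sqrt2\bg_1$.
\end{IEEEproof}

\subsection{Completing the Proof}

Let $F$ have degree at most $d$. The map $G\mapsto\E G(\cdot+\bg)$ on such polynomials is the identity plus a map that lowers the degree, so it is invertible. Hence there is a polynomial $G$ of degree at most $d$ with $\E G(\varepsilon y+\bg)=F(y)$ for all $y$. Differentiating gives $\varepsilon^k\E G^{(k)}(\varepsilon y+\bg)=F^{(k)}(y)$.

Given $\by$, the vectors $\bz$ and $\varepsilon\by+\bg$ have the same moments up to degree $d$. Therefore
\begin{equation}\label{eq:unbiased}
\E\left[G^{(k)}(\bz)\,\middle|\,\by\right]=\varepsilon^{-k}F^{(k)}(\by),\qquad k=0,\ldots,d.
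\end{equation}
The case $k=0$ and Jensen's inequality show that, for every convex $\Psi\ge0$,
\begin{equation}\label{eq:jensen}
\E\Psi\big(F(\by)-\E F(\by)\big)\le\E\Psi\big(G(\bz)-\E G(\bz)\big).
\end{equation}

For part~\ref{it:poly}), take $\bg_1,\ldots,\bg_d$ independent of $\bz$ and set
\[
r_k=\left\|\big(G^{(k)}(\bz)-\E G^{(k)}(\bz)\big)(\bg_1,\ldots,\bg_k)\right\|_{L_p}.
\]
Apply Lemma~\ref{lem:pisier} with $\Psi=\|\cdot\|^p$, conditionally on $\bg_1,\ldots,\bg_{k-1}$. The triangle inequality and \eqref{eq:unbiased} then give
\[
r_{k-1}\le ar_k+a\varepsilon^{-k}\left\|\E\big[F^{(k)}(\by)\big](\bg_1,\ldots,\bg_k)\right\|_{L_p}.
\]
Since $G^{(d)}$ is constant, $r_d=0$. Iterating and using \eqref{eq:jensen} proves the claim, with $C_d\kappa b=a/\varepsilon$.

For part~\ref{it:convex}), take $d=2$ and $F(y)=B(y-\E\by,y-\E\by)$. By \eqref{eq:unbiased}, $\E G'(\bz)=0$ and $G''=2\varepsilon^{-2}B$. Inequality \eqref{eq:jensen} and two applications of Lemma~\ref{lem:pisier} bound the left side by $\E\Psi(2(a/\varepsilon)^2B(\bg_1,\bg_2))$.

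For part~\ref{it:hw}), we may assume that $J$ is real and symmetric, because taking real, imaginary, or symmetric parts increases neither norm. Conditioning on $\bg_2$ and then using Gaussian concentration gives
\[
\|\bg_1^\top J\bg_2\|_{L_p}\le\sqrt p\,\|J\bg_2\|_{L_p}\le\sqrt p\left(\|J\|_F+C\sqrt p\,\|J\|_2\right).
\]
The claim follows from part~\ref{it:convex}).\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:markov}}\label{app:markov}

\begin{lemma}\label{lem:blocks}
Let \ref{a:gap} hold and let $m=3\tau$. For every $L$, the blocks $\bx_i=(\bx[(i-1)m],\ldots,\bx[im-1])$, $i=1,\ldots,L$, are $20$-stable.
\end{lemma}

\begin{IEEEproof}
We show that a generating function has no zeros, and then bound covariances by Cauchy's estimate. The second step follows an idea used for spin systems, for example in \cite{clv}.

For a bounded complex function $w$ of a block, define an operator on complex $L_2(\pi)$ by
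\[
(T[w]\psi)(x)=\E\big[w(\bx_1)\psi(\bx[m-1])\,\big|\,\bx[-1]=x\big].
\]
Then $\|T[w]\|\le\|w\|_\infty$ and $T[1]=P^m$. Fix real functions with $\|h_i\|_\infty\le\frac1{20}$ and $\|f_i\|_\infty\le1$. For $\zeta\in\mathbb C^L$ with $\|\zeta\|_\infty\le\frac1{20}$, put $T_i=T[e^{h_i+\zeta_if_i}]$. By \eqref{eq:decay},
\[
\|T_i-\Pi\|\le\tfrac18+e^{1/10}-1\le\tfrac14.
\]
The Markov property gives
\[
Z(\zeta):=\E\exp\left(\sum_i(h_i+\zeta_if_i)(\bx_i)\right)=\langle1,T_1\cdots T_L1\rangle,
\]
where the inner product is linear in its second argument.

Let $\mathcal K=\{\psi:\Pi\psi=1,\ \|\psi-1\|\le\frac12\}$. Each $\psi\in\mathcal K$ has $\|\psi\|^2\le\frac54$, so $\|T_i\psi-1\|\le\frac13$. The mean of $T_i\psi$ thus has modulus at least $\frac23$, and its centered part has norm at most $\frac13$. So $T_i\psi$ is a nonzero multiple of an element of $\mathcal K$. The same holds for the adjoint of $T_i$.

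Consequently, for each $i$ we can write $Z=\alpha\langle\psi_1,T_i\psi_2\rangle$, where $\alpha\ne0$ and $\psi_1,\psi_2\in\mathcal K$ do not depend on $\zeta_i$. We have
\[
|\langle\psi_1,T_i\psi_2\rangle|\ge1-\tfrac14\cdot\tfrac54=\tfrac{11}{16},\qquad
|\partial_{\zeta_i}\langle\psi_1,T_i\psi_2\rangle|\le\tfrac54e^{1/10}.
\]
Hence $Z\ne0$ and $|\partial_iZ/Z|\le3$ whenever $\|\zeta\|_\infty\le\frac1{20}$.

Let $\Gamma$ be the covariance matrix of the variables $f_i(\bx_i)$ under the tilt $h$. It is the Hessian of $\log Z$ at $0$. Fix $i$ and let $u_k=\sign\Gamma_{i,k}$. The function $t\mapsto(\partial_iZ/Z)(tu)$ is analytic and bounded by $3$ for $|t|\le\frac1{20}$. Its derivative at $0$ is $\sum_k|\Gamma_{i,k}|$, so Cauchy's estimate bounds this sum by $60$. Since $\Gamma$ is symmetric, $\|\Gamma\|_2\le60\le20^2$. Rescaling each $f_i$ gives \eqref{eq:stable}.
\end{IEEEproof}

To prove the theorem, append zero measurements so that the last block is complete. Convexity of the exponential gives
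\begin{equation}\label{eq:stack}
\exp\left(\frac1{mb^2}\sum_{k=1}^m\|y_k\|_2^2\right)\le\frac1m\sum_{k=1}^me^{\|y_k\|_2^2/b^2}.
\end{equation}
So the stacked measurements in each block are $b\sqrt{3\tau}$-measurements of the blocks. Theorem~\ref{thm:comparison} now applies, and $20\sqrt3\le35$.

For \eqref{eq:hw}, apply Markov's inequality to part~\ref{it:hw}), with $p$ equal to a small constant times the minimum in \eqref{eq:hw}. If this $p$ is less than $1$, the bound is trivial once $c$ is small enough.\hfill$\blacksquare$

\section{Proofs of Theorem~\ref{thm:spectrum} and Corollary~\ref{cor:classical}}\label{app:spectrum}

\subsection{The Pointwise Bound}

Let $J=D(-s)AD(s)$, which has the same two norms as $A$, and let $\bS(s)=\hPhi(s)-\E\hPhi(s)$. We reduce to scalar forms by using random signs, as in proofs of Grothendieck's inequality.

For $u\in\R^n$, let $\phi_u(y)=\|y\|_2\sign(u^\top y)$. If $\bu$ is standard Gaussian, then $\E[\bu\,\phi_{\bu}(y)]=\sqrt{2/\pi}\,y$. For fixed $u$ and $v$, let $\bq(u,v)$ be the variable
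\[
\sum_{k,l}J_{k,l}\big(\phi_u(\by[k])-\E\phi_u(\by[k])\big)\big(\phi_v(\by[l])-\E\phi_v(\by[l])\big)
\]
minus its mean. The pairs $(\phi_u(\by[k]),\phi_v(\by[k]))$ are $\sqrt2b$-measurements of the chain. The matrix of this quadratic form consists of $J$ and blocks of zeros. So Theorem~\ref{thm:markov} gives $\|\bq(u,v)\|_{L_p}\le C\tau b^2e_A(p)$ for all $u$ and $v$.

Now let $\bu$ and $\bv$ be standard Gaussian vectors, independent of each other and of the data. Since the data have mean zero,
\[
\bS(s)=\frac\pi2\,\E_{\bu,\bv}\left[\bu\bv^\top\bq(\bu,\bv)\right].
\]
The entries of $\bu\bv^\top$ are orthonormal, so Bessel's inequality gives $\|\bS(s)\|_F^2\le\frac{\pi^2}4\E_{\bu,\bv}|\bq(\bu,\bv)|^2$. For $p\ge2$, Jensen's inequality and Fubini's theorem yield
\begin{equation}\label{eq:frob}
\left(\E\|\bS(s)\|_F^p\right)^{1/p}\le C\tau b^2e_A(p).
\end{equation}
Markov's inequality with $p=\log(8/\delta)$ proves the first part.

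\subsection{The Worst-Case Bound}

The function $\bS$ is a trigonometric polynomial of degree less than $M$. Bernstein's inequality, applied to each linear functional of $\bS$, gives $\sup_s\|\bS'(s)\|_F\le2\pi M\sup_s\|\bS(s)\|_F$. Every frequency is within $1/(16M)$ of a uniform grid of $8M$ points. Since $\pi/8<\frac12$, the supremum of $\|\bS(s)\|_F$ is at most twice its maximum on the grid.

By \eqref{eq:frob}, the $L_p$ norm of that maximum is at most $(8M)^{1/p}C\tau b^2e_A(p)$. Taking $p=\log(8M)$ bounds the expectation. Taking $p=\log(8M/\delta)$ and using Markov's inequality gives the probability bound.\hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:classical}}

By \eqref{eq:meas} and Jensen's inequality, $\E\|\by[0]\|_2^2\le b^2$. Let $\mu_i(x)$ be the conditional mean of the $i$th entry of $\by[0]$ given $\bx[0]=x$. For $k\ge1$, we have $R[k]_{i,l}=\langle\mu_l,(P^k-\Pi)\mu_i\rangle$. Summing the squares of the entries gives
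\begin{equation}\label{eq:cov}
\|R[-k]\|_F=\|R[k]\|_F\le\|P^k-\Pi\|\sum_i\|\mu_i\|^2\le b^2\|P^k-\Pi\|.
\end{equation}
Also, $\|R[0]\|_F\le\operatorname{Tr}R[0]\le b^2$. The bias is $\sum_ke^{-j2\pi sk}(1-\beta[k])R[k]$, so the bound follows from \eqref{eq:decay} and Theorem~\ref{thm:spectrum}. For Bartlett estimators, $|1-\beta[k]|\le|k|/M$, which gives the last claim.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

By scaling, assume that $b=1$. Write $\cum_r$ for the $r$th cumulant.

\begin{lemma}\label{lem:cumulants}
Under the assumptions of Theorem~\ref{thm:sharp}, for all $r\ge2$,
\[
|\cum_r(\hPhi(s))|\le r!\,(C\tau)^r(M/N)^{r-1}.
\]
\end{lemma}

\begin{IEEEproof}
We show that the moment generating function has no zeros in a large complex disc. The expansion below is a version of the centered moment expansion in \cite[Chapter 4]{ss}.

\emph{Step 1: Blocks.} Let $\eta=20^{-3}/4$. Fix an integer $C_1\ge4$ with $e^{-C_1/4}\le\eta^3$. Put $m=C_1M$, $\mu=m/\tau\ge C_1$, and $L=\lceil N/m\rceil\le2N/M$. By \eqref{eq:decay}, $\|P^m-\Pi\|\le2^{1-\mu}\le e^{-\mu/2}$. So, for positive integers $\gamma$,
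\begin{equation}\label{eq:gapdecay}
\|P^t-\Pi\|\le e^{-\gamma\mu/2}\qquad\text{whenever }t\ge\gamma m.
\end{equation}

Let $I_i=\{(i-1)m,\ldots,im-1\}$. We have $\hPhi(s)=\sum_{k,l}A_{k,l}\cos(2\pi s(k-l))\by[k]\by[l]$. Let $\bq_i$ be the sum of the terms with $\min\{k,l\}\in I_i$, minus its mean. Then $\hPhi(s)-\E\hPhi(s)=\sum_{i=1}^L\bq_i$, and $\bq_i$ depends only on the chain over $I_i\cup I_{i+1}$. Its coefficient matrix has at most $4m^2$ nonzero entries, each at most $1/N$ in magnitude. This fact and Theorem~\ref{thm:markov} give
\[
|\bq_i|\le8m^2/N,\qquad\|\bq_i\|_{L_p}\le Cp\,\tau m/N\quad(p\ge1).
\]

Let $\theta\in\mathbb C$ satisfy $|\theta|\le\theta_0:=c_1N/(\tau m)$, and put $\bu_i=e^{\theta\bq_i}-1$. The exponential series gives $|\bu_i|\le e^{8c_1\mu}$ and $\|\bu_i\|_{L_6}\le\sum_{k\ge1}(6Cc_1k)^k/k!$. So a small universal $c_1$ ensures that
\begin{equation}\label{eq:ubounds}
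|\bu_i|\le e^{\mu/12},\qquad\|\bu_i\|_{L_6}\le\eta.
\end{equation}

\emph{Step 2: Product moments.} For a bounded function $\bv$ of the chain over an interval $[k,k']$, define $(T_{\bv}\psi)(x)=\E[\bv\,\psi(\bx[k'])\mid\bx[k]=x]$. Then $\|T_{\bv}\|\le\|\bv\|_\infty$ and $\|T_{\bv}\Pi\|\le\|\bv\|_{L_2}$. For functions on successive disjoint intervals at distances $t_1,\ldots,t_{r-1}$, the Markov property gives
\begin{equation}\label{eq:transfer}
\E[\bv_1\cdots\bv_r]=\langle1,T_{\bv_1}P^{t_1}T_{\bv_2}\cdots P^{t_{r-1}}T_{\bv_r}1\rangle.
\end{equation}
If $\bv=|\bu_i|^3$ and $t\ge m$, then \eqref{eq:gapdecay} and \eqref{eq:ubounds} imply $\|T_{\bv}P^t\|\le\eta^3+e^{\mu/4}e^{-\mu/2}\le2\eta^3$.

Split a set $S\subset\{1,\ldots,L\}$ into its three residue classes modulo $3$. Within a class, the intervals $I_i\cup I_{i+1}$ are more than $m$ apart. Apply H\"older's inequality across the classes, and apply \eqref{eq:transfer} within each class, writing the final $1$ as $P^m1$. This gives
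\begin{equation}\label{eq:product}
\E\prod_{i\in S}|\bu_i|\le(2\eta^3)^{|S|/3}\le(2\eta)^{|S|}.
\end{equation}

\emph{Step 3: Connected weights.} Cut a nonempty set $S$ between consecutive elements $i<i'$ whenever $i'-i\ge3$. Call the resulting $r$ pieces clusters, and let $\bv_1,\ldots,\bv_r$ be the products of the $\bu_i$ over them. At a cut, the distance in \eqref{eq:transfer} is $(i'-i-2)m+1$. Let $\gamma$ be the sum of $i'-i-2$ over all cuts. Then
\[
D:=\max S-\min S+1\le2|S|+\gamma.
\]
Define $w(S)$ to be the right side of \eqref{eq:transfer} with every $P^t$ replaced by $P^t-\Pi$.

Each factor $\Pi$ splits the inner product into a product of two. So $w(S)$ is a signed sum of $2^{r-1}$ products of moments, and \eqref{eq:product} gives $|w(S)|\le(4\eta)^{|S|}=20^{-3|S|}$. Operator norms give a second bound, $|w(S)|\le e^{\mu|S|/12-\mu\gamma/2}$.

If $\gamma\le|S|$, then $D\le3|S|$ and we use the first bound. If $\gamma>|S|$, then $D\le3\gamma$ and the second bound is at most $e^{-\mu\gamma/4}\le\eta^{3\gamma}$. In both cases, $|w(S)|\le20^{-D}$. Let $W(i,k)$ be the sum of $w(S)$ over the sets with minimum $i$ and maximum $k$. There are at most $2^{k-i+1}$ such sets, so $|W(i,k)|\le10^{-(k-i+1)}$.

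\emph{Step 4: Absence of zeros.} Let $Z_k=\E\prod_{i=1}^k(1+\bu_i)$, with $Z_k=1$ for $k\le0$. Then $Z_k-Z_{k-1}$ is the sum of $\E\prod_{i\in S}\bu_i$ over the sets with maximum $k$. In \eqref{eq:transfer}, write $P^t=\Pi+(P^t-\Pi)$ at each cut, and group the terms by the position of the last $\Pi$, if there is one. The part of $S$ after that position contributes its weight $w$. If this part begins at $i$, the remainder of $S$ is an arbitrary subset of $\{1,\ldots,i-3\}$. Hence
\[
Z_k=Z_{k-1}+\sum_{i=1}^kW(i,k)Z_{i-3}.
\]

We claim that $|Z_k/Z_{k-1}-1|\le\frac12$ for all $k\le L$. If this holds at all earlier indices, then $Z_{k-1}\ne0$ and $|Z_{i-3}|\le2^{k-i+2}|Z_{k-1}|$. Therefore
\[
|Z_k/Z_{k-1}-1|\le\sum_{D\ge1}10^{-D}2^{D+1}=\tfrac12,
\]
which proves the claim by induction.

It follows that $\log Z_L=\sum_k\log(Z_k/Z_{k-1})$ is analytic in $\theta$ and bounded by $L$ for $|\theta|<\theta_0$. This is the cumulant generating function of $\hPhi(s)-\E\hPhi(s)$. Cauchy's estimate bounds the $r$th cumulant by $r!L\theta_0^{-r}$, as required.
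\end{IEEEproof}

Lemma~\ref{lem:cumulants} gives $|\cum_r(\bz)|\le r!(C/v(s))^r(M/N)^{(r-2)/2}$. The case $r=2$ shows that $v(s)$ is bounded, so we may assume that $C/v(s)\ge1$. For $r\ge3$, we have $r\le3(r-2)$ and $r!\le6^{r-2}(r-2)!$. Thus
\begin{equation}\label{eq:statulevicius}
|\cum_r(\bz)|\le\frac{(r-2)!}{\Delta_0^{r-2}}\quad(r\ge3),\qquad\Delta_0=c_2v(s)^3\sqrt{N/M},
\end{equation}
for a universal $c_2>0$. Take $\Delta\le\Delta_0$.

For real $|\theta|\le\Delta/2$, summing the cumulant series gives $\log\E e^{\theta\bz}\le\theta^2/2+2|\theta|^3/\Delta$. The Chernoff bound with $\theta=\pm\sqrt{2t}$ proves part 1).

The other parts use two results of Rudzkis, Saulis, and Statulevi\v{c}ius; see \cite[Section 2]{djs}. A variable with mean $0$ and variance $1$ that satisfies \eqref{eq:statulevicius} is within $C/\Delta_0$ of $\bg$ in Kolmogorov distance. Moreover, for a universal $c_3>0$ and all $0\le x\le c_3\Delta_0$,
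\[
\bbP(\bz\ge x)=e^{\rho_1}(1+\rho_2)\,\bbP(\bg\ge x),\qquad|\rho_1|\le\frac{Cx^3}{\Delta_0},\quad|\rho_2|\le\frac{C(1+x)}{\Delta_0}.
\]
Choose $\Delta=\min\{1,c_3\}\Delta_0$. Applying these results to $\bz$ and $-\bz$ proves parts 2) and 3).\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

By scaling, assume that $b=1$.

\subsection{Upper Bounds}

Let $\by_B[i]\in\R^{n\tau}$ be the stack of $\by[i\tau],\ldots,\by[i\tau+\tau-1]$. The corresponding blocks of states form a stationary Markov chain. By the Markov property and \eqref{eq:decay}, its maximal correlation at lag $i\ge1$ is at most $2^{1-i}$. So it satisfies \ref{a:gap} with $2$ in place of $\tau$. By \eqref{eq:stack}, $\by_B$ satisfies \ref{a:meas} with $\sqrt\tau$ in place of $b$.

Let $R_B$ and $\Phi_B$ be the autocovariance and spectrum of $\by_B$. The $(k,l)$ block of $R_B[i]$ is $R[i\tau+k-l]$. Let $V(s)$ be the stack of the matrices $\tau^{-1/2}e^{j2\pi sk}I_n$ for $k=0,\ldots,\tau-1$. Then
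\[
V(s)^\star V(s)=I_n,\qquad\Phi(s)=V(s)^\star\Phi_B(\tau s)V(s).
\]

Put $m=\lceil\log_2L\rceil$, and assume that $L$ is large enough that $m\le L/2$. Form $\hPhi_B$ from $\by_B[0],\ldots,\by_B[L-1]$ as in \eqref{eq:est}, with $A_{k,l}=1/(L-|k-l|)$ for $|k-l|<m$ and $A_{k,l}=0$ otherwise. Then $\|A\|_2$ and $\|A\|_F^2$ are at most $4m/L$. This estimator is unbiased at lags below $m$. So \eqref{eq:cov}, applied to the block process, bounds its bias by $2\tau\sum_{i\ge m}2^{1-i}\le8\tau/L$.

Set $\tPhi(s)=V(s)^\star\hPhi_B(\tau s)V(s)$. Its error in Frobenius norm is at most that of $\hPhi_B(\tau s)$. By \eqref{eq:frob} with $p=2$, the expected error at each frequency is at most $C\tau\sqrt{m/L}$. By Theorem~\ref{thm:spectrum}, the expected worst-case error is at most $C\tau\sqrt{m\log(8m)/L}$.

\subsection{Lower Bounds}

It suffices to treat $n=1$, since other coordinates can be set to zero. We hide weak correlations at lags of order $\tau\log L$.

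\emph{The processes.} Put $\ell=\lceil\tau/2\rceil$, $\rho=2^{-1/\ell}$, $m=\lfloor\frac18\log_2L\rfloor$, and $M=m\ell$. Assume that $m\ge8$, and let $0<\eta\le2^{-2m}/4$. For integers $0\le a<m/2$, define
\[
\alpha_a[k]=\begin{cases}\frac\eta M\cos(2\pi ak/M)&M\le|k|<2M\\0&\text{otherwise.}\end{cases}
\]
We also use the null sequence $\alpha_*=0$. Let $\alpha$ be any one of these sequences.

Set $Q[0]=1$ and $Q[k]=\rho^{-|k|}\alpha[k]$ for $k\ne0$. Since $\sum_{k\ne0}|Q[k]|\le2\eta2^{2m}\le\frac12$, the Fourier transform of $Q$ is positive. The Fej\'er-Riesz theorem gives a unit vector $q\in\R^{2M}$ with $q^\top U^kq=Q[k]$ for all $k\ge0$, where $U$ is the nilpotent shift matrix. Consider the stationary Gaussian chain
\[
\bzeta[k+1]=\rho U\bzeta[k]+\mathbf w[k],
\]
where the $\mathbf w[k]$ are independent centered Gaussians with covariance $I-\rho^2UU^\top$. Its stationary covariance is $I$. So $\bv[k]=q^\top\bzeta[k]$ has variance $1$ and autocovariance $\alpha[k]$ at lags $k\ne0$.

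The maximal correlation of jointly Gaussian vectors is attained by linear functions \cite{kr}. For $\bzeta[0]$ and $\bzeta[k]$ it is therefore $\|\rho^kU^k\|_2\le\rho^k$. Define
\[
\bx[k]=(\bzeta[k-\ell+1],\ldots,\bzeta[k]),\qquad
\by[k]=\sign\left(\frac1{\sqrt\ell}\sum_{i=0}^{\ell-1}\bv[k-i]\right).
\]
The windows $\bx[0]$ and $\bx[\tau]$ are $\tau-\ell+1\ge\ell$ steps apart. By the Markov property, their maximal correlation is at most $\rho^\ell=\frac12$. So each of these processes belongs to $\mathcal P$.

\emph{Separation of the spectra.} Let $\Lambda[k]=\max\{0,1-|k|/\ell\}$, and let hats denote Fourier transforms of sequences. The Gaussian process inside the sign has autocovariance $\Lambda+\Lambda*\alpha$. The two terms have disjoint supports, so its variance is $1$, and the arcsine law gives
\[
R[k]=\tfrac2\pi\arcsin\Lambda[k]+\tfrac2\pi\arcsin\big((\Lambda*\alpha)[k]\big).
\]
We have $|(\Lambda*\alpha)[k]|\le\eta/m$ and $\sum_k|(\Lambda*\alpha)[k]|\le2\ell\eta$. Since $|\arcsin x-x|\le|x|^3$ on $[-1,1]$, the spectra satisfy
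\[
\left|\Phi_a(s)-\Phi_*(s)-\tfrac2\pi\hat\Lambda(s)\hat\alpha_a(s)\right|\le2\ell\eta^3/m^2.
\]
For $|s|\le1/(2\ell)$, the Fej\'er kernel obeys $\hat\Lambda(s)\ge4\ell/\pi^2$. Also, $\hat\alpha_0(0)=2\eta$. For $1\le a,a'<m/2$, the value $\hat\alpha_{a'}(a/M)$ is $\eta$ if $a=a'$ and $0$ otherwise. It follows that
\[
|\Phi_0(0)-\Phi_*(0)|\ge\ell\eta/5,\qquad\|\Phi_a-\Phi_{a'}\|_\infty\ge\ell\eta/5\quad(1\le a<a'<m/2).
\]

\emph{Closeness of the laws.} The data are a fixed function of $N+\ell-1\le2N$ consecutive values of $\bv$. These values are Gaussian with covariance $I+E$, where $\|E\|_2\le2\eta\le\frac12$ and $\|E\|_F^2\le4N\eta^2/M$. Under the null, $E=0$. Let $\lambda_i$ be the eigenvalues of $E$. By data processing, the Kullback-Leibler divergence of the law of the data from its null law is at most
\[
\frac12\sum_i\big(\lambda_i-\log(1+\lambda_i)\big)\le\frac12\|E\|_F^2\le\frac{8L\eta^2}m,
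\]
where the last step uses $N\le4L\ell$.

\emph{Testing bounds.} We use the standard reductions from estimation to testing \cite[Chapter 2]{tsybakov}. For the bound at $s=0$, take $\eta^2=m/(16L)$. The divergence is at most $\frac12$. By Pinsker's inequality, every test between $\alpha_0$ and $\alpha_*$ errs with probability at least $\frac14$ under one of them.

For the worst-case bound, take $\eta^2=m\log m/(32L)$. Each divergence is at most $\frac14\log m$, and there are at least $m/3$ hypotheses with $a\ge1$. By Fano's inequality, every test among them has maximal error probability at least
\[
1-\frac{\frac14\log m+\log2}{\log(m/3)},
\]
which exceeds $\frac12$ for large $L$.

Both choices satisfy $\eta\le2^{-2m}/4$ for large $L$, because $2^{-2m}\ge L^{-1/4}$. In each case, the minimax expected error is at least $c\ell\eta$. Since $\ell\asymp\tau$ and $m\asymp\log L$, these are the stated rates.\hfill$\blacksquare$

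\end{document}
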